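\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\bf SHARP RATES AND FIRST ORDER CORRECTIONS FOR THE TRANSMISSION EIGENVALUES OF PERIODIC MEDIA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the first order term in the homogenization of the transmission eigenvalues of a medium with small period $\eps$. The medium may be isotropic or anisotropic, its coefficients are bounded and measurable with contrast of one sign, and its support is any bounded Lipschitz domain in $\R^d$, $d\ge2$. All eigenvalues, real or complex, converge together with their algebraic multiplicities. The correction of order $\eps$ is a boundary integral whose density is given by cell averages and a minimization problem in a half-space. For anisotropic media the solution of the interior transmission problem converges in $L^2$ at the rate $\eps$, with no logarithmic loss. We prove that these rates are optimal, even when only the refractive index oscillates, and that convergence can fail if the contrast vanishes on part of the cell.
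\end{abstract}

\section{Introduction}

The real transmission eigenvalues of a scatterer can be recovered from far field data \cite{CCH}. For a scatterer with a fine periodic structure, Cakoni, Haddar and Harris \cite{CHH} proposed to use them to estimate the effective material parameters. The accuracy of this procedure depends on the distance between the eigenvalues of the periodic medium and those of the homogenized one. The purpose of this paper is to compute that distance to leading order.

Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outer normal $\nu$, and let $Y=(0,1)^d$. For a $Y$-periodic function $c$ we write $c_\eps(x)=c(x/\eps)$, and we denote its mean by $\langle c\rangle$ and its Fourier coefficients by $\hat c(\kappa)$, $\kappa\in\Z^d$. The medium is described by a real symmetric matrix $A(y)$ and a real function $n(y)$, both measurable and $Y$-periodic, with
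\[
0<A_{min}I\le A\le A_{max}I,\qquad 0<n_{min}\le n\le n_{max}.
\]
As in \cite{CHH} there are two cases, and $s$ denotes the sign of the contrast:
\begin{itemize}
\item[(A)] $A_{min}>1$ ($s=1$) or $A_{max}<1$ ($s=-1$), with no condition on $n-1$;
\item[(N)] $A\equiv I$, and $n_{min}>1$ ($s=1$) or $n_{max}<1$ ($s=-1$).
\end{itemize}
With $\lambda=k^2$, the interior transmission problem is
\begin{equation}\label{itp}
\begin{aligned}
-\nabla\cdot A_\eps\nabla w-\lambda n_\eps w&=f,& -\Delta v-\lambda v&=g&&\text{in }D,\\
w&=v,& \nu\cdot A_\eps\nabla w&=\nu\cdot\nabla v&&\text{on }\partial D.
\end{aligned}
\end{equation}
In case (A) we seek $w,v\in H^1(D)$. In case (N) we seek $w,v\in L^2(D)$ with $w-v\in H^2_0(D)$.

\begin{definition}
A number $\lambda\in\C$ is a transmission eigenvalue if \eqref{itp} with $f=g=0$ has a nonzero solution. The set of these numbers is $\Sigma_\eps$. It always contains $0$.
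\end{definition}

\subsection{The Form of the Asymptotic Expansion}

For $\xi\in\R^d$ let $\chi_\xi$ be the periodic solution with mean zero of $\nabla\cdot A(\xi+\nabla\chi_\xi)=0$. The homogenized coefficients are
\[
A_h\xi=\langle A(\xi+\nabla\chi_\xi)\rangle,\qquad n_h=\langle n\rangle .
\]
They obey the same bounds as $A$ and $n$. The index $\eps=0$ will refer to \eqref{itp} with these coefficients. The field $J_\xi=A(\xi+\nabla\chi_\xi)-A_h\xi$ has zero mean and zero divergence. Hence $J_\xi=\nabla\cdot\Psi_\xi$ for a skew-symmetric periodic $H^1$ matrix $\Psi_\xi$, linear in $\xi$, where $(\nabla\cdot\Psi)_i=\partial_k\Psi_{ik}$ \cite{JKO}. Repeated indices are summed, and $\chi_j,J_j,\Psi_j$ correspond to the $j$-th basis vector. We also set $\rho=n-n_h$ and let $\beta$ be the periodic solution with mean zero of $\Delta\beta=\rho$. By elliptic regularity $\chi_j$, $\beta$ and $\nabla\beta$ are bounded.

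The boundary layer is described by an operator $\cD$ of order $\ell$, a periodic datum $W_\xi$ and a quadratic form $Q$. In case (A) we take $\ell=1$, $\xi\in\R^d$ and
\begin{gather*}
\cD(\varphi,\Psi)=(\nabla\varphi,\nabla\cdot\Psi)\quad(\Psi\text{ skew-symmetric}),\qquad W_\xi=(\chi_\xi,\Psi_\xi),\\
Q(y;p,\sigma)=s\big[(A(y)-I)^{-1}(\sigma-p)\cdot(\sigma-p)+p\cdot p\big]+(1-s)\,\sigma\cdot p .
\end{gather*}
For $s=-1$ this form equals $A(I-A)^{-1}(\sigma-p)\cdot(\sigma-p)+\sigma\cdot\sigma$. In case (N) we take $\ell=2$, $\xi\in\R$ and
\[
\cD=\Delta,\qquad W_\xi=\beta\xi,\qquad Q(y;Z)=Z^2/|n(y)-1| .
\]
Thus $Q$ is always bounded and uniformly positive definite. For real $\Xi\in H^\ell(\Omega)$ put
\[
E_\Omega(\Xi)=\inf\Big\{\int_\Omega Q(y;\cD\phi)\,dy:\ \phi-\Xi\in H_0^\ell(\Omega)\Big\}.
\]
Let $H(\nu,y_0)=\{y:(y-y_0)\cdot\nu<0\}$, and let a prime denote projection onto $\nu^\perp$. Fix a radial $\alpha\in C_c^\infty(\R^{d-1})$ with $\int\alpha^2=1$, and $\alpha_0\in C_c^\infty(\R)$ equal to $1$ near $0$. With $\alpha_R(y)=\alpha((y-y_0)'/R)\,\alpha_0((y-y_0)\cdot\nu)$, the energy of the layer per unit area is
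\begin{equation}\label{gamma}
\gamma(\nu,y_0;\xi)=\lim_{R\to\infty}R^{1-d}E_{H(\nu,y_0)}(\alpha_RW_\xi).
\end{equation}
We prove below that the limit exists. It is a nonnegative quadratic form in $\xi$. Throughout, quadratic forms are extended to complex arguments without conjugation.

A direction is \emph{rational} if it is parallel to a nonzero vector of $\Z^d$. For $c\in L^1(Y)$ with mean zero let
\[
\Lambda_\nu c(y)=\sum_{\kappa\in\Z^d\setminus\{0\},\ \kappa\parallel\nu}\frac{\hat c(\kappa)}{2\pi i\,\kappa\cdot\nu}\,e^{2\pi i\kappa\cdot y}.
\]
This vanishes for irrational $\nu$. For rational $\nu$ it is the primitive with mean zero, in the direction $\nu$, of the average of $c$ over the hyperplanes normal to $\nu$. In particular it is continuous and $|\Lambda_\nu c|\le\|c\|_{L^1(Y)}$.

The first order term is the following quadratic form in the homogenized solution $U=(w,v)$. In case (N),
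\begin{equation}\label{bN}
\fb^\lambda_\eps(U)=\lambda\int_{\partial D}\Big\{\Lambda_\nu\rho(x/\eps)\,w^2-s\,\gamma(\nu,x/\eps;w)\Big\}\,dS .
\end{equation}
In case (A), with $\xi=\nabla w(x)$,
\begin{equation}\label{bA}
\fb^\lambda_\eps(U)=\int_{\partial D}\Big\{s\,\gamma(\nu,\tfrac x\eps;\xi)+b(\nu;\xi)+\Lambda_\nu c_\xi(\tfrac x\eps)
+\lambda\big(\langle n\chi_\nu\rangle+\Lambda_\nu\rho(\tfrac x\eps)\big)w^2\Big\}\,dS ,
\end{equation}
where
\[
b(\nu;\xi)=\langle\chi_\xi J_\nu\cdot\xi-\chi_\nu J_\xi\cdot\xi-s\chi_\xi J_\xi\cdot\nu\rangle,\qquad
c_\xi=\xi\cdot(A_h\nabla\chi_\xi-J_\xi)-sJ_\xi\cdot\nabla\chi_\xi .
\]
We call $D$ \emph{nonresonant} if $\nu(x)$ is irrational for almost every $x\in\partial D$. Strictly convex domains are nonresonant, and so is almost every rotation of any Lipschitz domain. For such domains the terms with $\Lambda_\nu$ vanish and $\gamma$ does not depend on $x/\eps$, so $\fb^\lambda_\eps$ does not depend on $\eps$.

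Our main result, Theorem \ref{main}, covers real and complex eigenvalues of any multiplicity. For a simple eigenvalue $\lambda_0\in\Sigma_0$ with eigenfunction $U$ it reads
\begin{equation}\label{simple}
\lambda_\eps=\lambda_0-\eps\,\frac{\fb_\eps^{\lambda_0}(U)}{\int_D(n_hw^2-v^2)\,dx}+o(\eps).
\end{equation}

It was shown in \cite{CHH} that bounded families of real transmission eigenvalues have subsequences converging to points of $\Sigma_0$. The rate and the boundary correction were left open. The closest later work is by Cakoni and Moskow \cite{CM}. They treat simple real eigenvalues in case (N) on smooth domains, and express the term of order $\eps$ through a boundary corrector that solves an oscillating problem in $D$. They identify the limit of this corrector for $d=1$ and leave $d=2,3$ open. Formulas \eqref{bN} and \eqref{simple} give the eigenvalue correction in these dimensions. In case (A) we know of no earlier rate.

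For the Dirichlet and Neumann problems, first order corrections go back to \cite{SV,MV}. They were obtained for certain polygons, and for smooth domains that are strictly convex or of finite type, in \cite{Prange,Zhuge}, building on the boundary layer theory begun in \cite{GVM}. The Dirichlet correction also splits into a cell average and a half-space energy; see \cite{MV,Moskow}. In Lipschitz domains the $L^2$ estimates of \cite{KLS,Xu} for those problems lose a logarithmic factor.

We work with the energy of the boundary layer and never need its pointwise behavior. This is why no curvature, Diophantine or smoothness condition appears. In case (A) the energy is made positive by taking both a gradient and a flux as unknowns, in the spirit of \cite{CG}. The method gives no rate for the remainder in \eqref{simple}, and our constants are only locally uniform in $\lambda$.

Section 2 expands the solution of \eqref{itp}, and Section 3 deduces the expansion of the eigenvalues. Section 4 proves optimality and revisits two numerical examples of \cite{CHH}.

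\section{Convergence Analysis}

We write $\|\cdot\|$ for the $L^2(D)$ norm, $\delta(x)=\dist(x,\partial D)$, $U=(w,v)$, $F=(f,g)$ and $u=w-v$. Integrals without a domain are over $D$, unless the variable indicates otherwise. Set
\[
[F,U]=\int(fw-gv),\qquad B_\eps U=(n_\eps w,v),\qquad [U,U']_\eps=[B_\eps U,U'] .
\]
In case (A) let $X=\{U\in H^1(D)^2:u\in H_0^1(D)\}$. Problem \eqref{itp} means that $U\in X$ and
\begin{equation}\label{var}
\int A_\eps\nabla w\cdot\nabla\varphi_1-\nabla v\cdot\nabla\varphi_2-\lambda(n_\eps w\varphi_1-v\varphi_2)=[F,\Phi]
\quad\text{for all }\Phi=(\varphi_1,\varphi_2)\in X,
\end{equation}
which also makes sense for $F\in X'$. In case (N), for $\lambda\ne0$, the relation
\begin{equation}\label{uw}
-(\Delta+\lambda)u=\lambda(n_\eps-1)w+f-g
\end{equation}
eliminates $w$ and leaves
\begin{equation}\label{fourth}
\int\frac{1}{n_\eps-1}(\Delta u+\lambda u+f-g)(\Delta\varphi+\lambda n_\eps\varphi)=\lambda\int f\varphi
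\quad\text{for all }\varphi\in H_0^2(D).
\end{equation}
In both cases \eqref{itp} reads $B_\eps(\cL_\eps-\lambda)U=F$, where $\cL_\eps U=(-n_\eps^{-1}\nabla\cdot A_\eps\nabla w,-\Delta v)$ is a closed operator in $L^2(D)^2$. By Green's formula $\cL_\eps$ is symmetric for $[\cdot,\cdot]_\eps$. Hence the solution operator $R_\eps(\lambda)=(\cL_\eps-\lambda)^{-1}B_\eps^{-1}$ is symmetric for $[\cdot,\cdot]$.

The next lemma collects known facts; see \cite{BCH,CCH,CGH}, and \cite[Section 2]{CHH} for the uniformity in $\eps$.

\begin{lemma}\label{known}
Exclude $\lambda=0$ in case {\rm(N)}. Problem \eqref{itp} satisfies the Fredholm alternative. Uniformly in $\eps\ge0$ and locally uniformly in $\lambda$, its solutions obey
\[
\|U\|_{H^1}\le C(\|F\|_{X'}+\|U\|)\ \text{ in case {\rm(A)}},\qquad
\|U\|+\|u\|_{H^2}\le C(\|F\|+\|u\|)\ \text{ in case {\rm(N)}}.
\]
The set $\Sigma_0$ has no finite accumulation point, and its points have finite algebraic multiplicity.
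\end{lemma}

In case (N), the choice $\varphi=\bar u$ in \eqref{fourth} also shows that a fixed punctured disc about $0$ is disjoint from every $\Sigma_\eps$. We shall use the convergence of fluxes \cite{JKO}: if $w_\eps\wto w$ in $H^1(D)$ and $\nabla\cdot A_\eps\nabla w_\eps$ is precompact in $H^{-1}(D)$, then $A_\eps\nabla w_\eps\wto A_h\nabla w$ in $L^2(D)$.

For the rest of this section $K$ is a compact subset of $\C\setminus\Sigma_0$.

\begin{lemma}\label{stab}
For small $\eps$ we have $K\cap\Sigma_\eps=\emptyset$, and the estimates of Lemma \ref{known} hold on $K$ without the last term on their right-hand sides. If $\lambda_\eps\to\lambda$ in $K$ and $F_\eps\wto F$ in $L^2$, then $R_\eps(\lambda_\eps)F_\eps\wto R_0(\lambda)F$.
\end{lemma}

\begin{proof}
Let $U_\eps\wto U$ be solutions with parameters $\lambda_\eps\to\lambda$, bounded in the norms on the left in Lemma \ref{known}. Suppose that the data converge weakly in $L^2$ or, in case (A), strongly in $X'$. Then $U$ solves the homogenized problem with the limiting data. In case (A) this follows from the convergence of fluxes. In case (N), $\Delta w_\eps$ is bounded in $L^2$, so $w_\eps\to w$ in $L^2_{loc}$ and $n_\eps w_\eps\wto n_hw$.

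If the uniform estimate failed, there would be such a sequence with norm one and with data tending to zero. Its limit vanishes because $\lambda\notin\Sigma_0$. By compact embedding the right-hand sides in Lemma \ref{known} then tend to zero, a contradiction. The other assertions follow from the Fredholm alternative and the first paragraph.
\end{proof}

\subsection{The homogenized solution near the boundary}

Fix a field $h\in C_c^\infty(\R^d;\R^d)$ with $h\cdot\nu\le-c<0$ on $\partial D$, and let $\Theta_t(x)=x+th(x)$. For small $t_0$, the map $(x,t)\mapsto\Theta_t(x)$ is bi-Lipschitz from $\partial D\times(-t_0,t_0)$ onto a neighborhood of $\partial D$, with Jacobian $|h\cdot\nu|+O(t)$, and $t>0$ corresponds to $D$ \cite[Section 4]{HMT}. After multiplying $h$ by a constant, we may assume that $\delta(\Theta_t(x))\ge4\sqrt d\,t$ for $x\in\partial D$ and $0<t<t_0$.

For $U$ in the domain of $\cL_0$ put
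\[
\xi=\nabla w\ \text{ in case (A)},\qquad \xi=w\ \text{ in case (N)} .
\]
We call $U$ \emph{regular} if
\[
\tn{U}^2:=\|U\|^2+\|\cL_0U\|^2+\sup_{t>0}\frac1t\int_{\{\delta<t\}}|\xi|^2<\infty .
\]
Functions in $H^1(D)$ satisfy such a layer bound, by the trace theorem.

In case (A) we record an algebraic identity. If $Z=(p,\sigma)=(\nabla w-\nabla v,A\nabla w-\nabla v)$ for any two functions $w,v$, then $\sigma-p=(A-I)\nabla w$, and the bilinear form of $Q$ is
\begin{equation}\label{polar}
Q\big(Z,(\tilde p,\tilde\sigma)\big)=s(\nabla w\cdot\tilde\sigma-\nabla v\cdot\tilde p)+\tfrac{1-s}2(\sigma\cdot\tilde p+\tilde\sigma\cdot p).
\end{equation}

\begin{lemma}\label{reg}
In case {\rm(A)}, $\tn U\le C(\|U\|+\|\cL_0U\|)$ on the whole domain of $\cL_0$. In case {\rm(N)}, $\tn{R_0(\lambda)F}\le C(\|F\|+\|f-g\|_{H^1})$ for $\lambda\in K$, and every generalized eigenfunction of $\cL_0$ for a nonzero eigenvalue is regular.
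\end{lemma}

\begin{proof}
We use inner variations, following the idea of Savar\'e \cite{Savare}. Real and imaginary parts are treated separately. Extend $u$ by zero and let $u_t=u\circ\Theta_t^{-1}$.

In case (A), the field $\sigma=A_h\nabla w-\nabla v$ has divergence in $L^2$ and zero normal trace. Extend it by zero and let $\sigma_t=\big((D\Theta_t)\sigma/\det D\Theta_t\big)\circ\Theta_t^{-1}$. Put $Z=(\nabla u,\sigma)$ and $Z_t=(\nabla u_t,\sigma_t)$, and let $Q_h$ be the form $Q$ built from $A_h$. A change of variables gives $\int Q_h(Z_t)=\int Q_h(Z)+O(t)$. For $\varphi\in H^1(D)$, and for $V\in L^2$ with $\nabla\cdot V\in L^2$,
\begin{gather*}
\int\nabla\varphi\cdot(\sigma_t-\sigma)=-\int(\varphi\circ\Theta_t-\varphi)\,\nabla\cdot\sigma=O(t),\\
\int V\cdot\nabla(u_t-u)=-\int(u_t-u)\,\nabla\cdot V=O(t).
\end{gather*}
By \eqref{polar}, $\int Q_h(Z,Z_t-Z)=O(t)$. Hence $\int Q_h(Z_t-Z)=O(t)$, with constant $C(\|U\|+\|\cL_0U\|)^2$ by Lemma \ref{known}. Since $Z_t=0$ on $\{\delta<t\}$ and $|\nabla w|\le C|Z|$, the claim follows.

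In case (N), suppose that $u\in H_0^2(D)$ and $\Delta^2u\in H^{-1}(D)$. Then $\|\Delta u_t\|^2=\|\Delta u\|^2+O(t)$. Also $\int\Delta u\,\Delta(u_t-u)=O(t)$, because $\|u_t-u\|_{H^1}\le Ct\|u\|_{H^2}$. As before,
\[
\int_{\{\delta<t\}}|\Delta u|^2\le Ct\big(\|u\|_{H^2}+\|\Delta^2u\|_{H^{-1}}\big)^2 .
\]
If $f-g\in H^1$, then \eqref{uw} shows that $\Delta^2u\in H^{-1}$ and transfers this bound to $w$. A generalized eigenfunction for a nonzero eigenvalue has the form $U=\cL_0\tilde U$. Then $-\Delta\tilde u=(n_h-1)w+u$ and $\Delta^2\tilde u\in L^2$, so we apply the bound to $\tilde u$.
\end{proof}

From now on $U$ is regular. A term $O(\eps^a)$ or $o(\eps^a)$ is bounded by $C\eps^a$ times the power of $\tn U$ dictated by homogeneity. A term $o(\eps^a)$ has the further property that its quotient by $\eps^a$ tends to zero for fixed $U$, uniformly in $\lambda\in K$.

Let $G^*(x)$ be the supremum of $|G|$ on the ball $B(x,2\sqrt d\,\eps)$. Summation over cells gives, for periodic $c$ and $S\subset D$,
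\begin{equation}\label{cell}
\int_S|c_\eps G|\le C\|c\|_{L^1(Y)}\int_{D\cap\{\dist(\cdot,S)<\eps\}}G^* .
\end{equation}
We fix smooth cutoffs $\eta_\eps$, equal to $1$ near $\partial D$ and supported in $\{\delta<\eps\}$, with $|\nabla^j\eta_\eps|\le C\eps^{-j}$.

We also use Dahlberg's theory \cite{Dahlberg,Kenig} for solutions of $\nabla\cdot A_h\nabla\psi=0$ in a bounded Lipschitz domain. Let $\cN\psi(x)$ be the supremum of $|\psi|$ on $\Gamma(x)=\{z\in D:|z-x|\le M\delta(z)\}$, with $M$ large. For data in $L^2(\partial D)$ the Dirichlet problem has a unique solution with $\cN\psi\in L^2(\partial D)$. It satisfies $\|\cN\psi\|_{L^2(\partial D)}\le C\|\psi\|_{L^2(\partial D)}$, where $C$ depends on $D$ only through its Lipschitz character, and it is the variational solution when the data lie in $H^{1/2}(\partial D)$. Any solution with $\cN\psi\in L^2(\partial D)$ has nontangential limits almost everywhere.

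\begin{lemma}\label{smooth}
As $t\downarrow0$, $\xi\circ\Theta_t$ converges in $L^2(\partial D)$ to a trace, again denoted by $\xi$. There are functions $\xi^\eps$, smooth in the $2\sqrt d\,\eps$-neighborhood of $\overline D$, such that $\xi^\eps\to\xi$ in $L^2(\partial D)$ and
\begin{gather}
\|(\xi^\eps)^*\|+\sup_{0\le t<t_0}\|(\xi^\eps)^*\circ\Theta_t\|_{L^2(\partial D)}=O(1),\label{s1}\\
\|\xi-\xi^\eps\|+\eps\|(\nabla\xi^\eps)^*\|+\eps^2\|(\nabla^2\xi^\eps)^*\|=o(\eps^{1/2}),\label{s2}\\
\eps\int(\xi^\eps)^*(\nabla^2\xi^\eps)^*=o(1),\label{s3}\\
\int c_\eps(\xi_i-\xi_i^\eps)\xi_j^\eps=o(\eps)\quad\text{for periodic }c\in L^2(Y)\text{ with }\langle c\rangle=0.\label{s4}
\end{gather}
In case {\rm(A)} we also have $\|\partial_i\xi_j^\eps-\partial_j\xi_i^\eps\|=o(1)$.
\end{lemma}

\begin{proof}
Using a volume potential, write $w$ as a function in $H^2(\R^d)$ plus a solution of $\nabla\cdot A_h\nabla\psi=0$. Accordingly $\xi=\xi^{(1)}+\xi^{(2)}$, where $\xi^{(1)}\in H^1(\R^d)$, while $\xi^{(2)}$ solves this homogeneous equation and satisfies the layer bound. Hence $\xi^{(2)}$ is bounded in $L^2(\partial\Theta_t(D))$ along a sequence $t\downarrow0$. Dahlberg's estimate in the uniformly Lipschitz domains $\Theta_t(D)$ and Fatou's lemma give $\|\cN\xi^{(2)}\|_{L^2(\partial D)}=O(1)$. This yields the trace. Define
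\[
\xi^\eps=\xi^{(1),\eps}+\xi^{(2),\eps},\qquad \xi^{(2),\eps}=\xi^{(2)}\circ\Theta_\eps,
\]
where $\xi^{(1),\eps}$ is the mollification of $\xi^{(1)}$ at scale $\eps$ by an even kernel.

The usual estimates for mollifiers, with density of smooth functions in $H^1$, give
\[
\|\xi^{(1)}-\xi^{(1),\eps}\|=o(\eps),\qquad\|(\nabla\xi^{(1),\eps})^*\|=O(1),\qquad\eps\|(\nabla^2\xi^{(1),\eps})^*\|=o(1).
\]
Moreover $(\xi^{(1),\eps})^*$ is bounded by a multiple of a mollification of $|\xi^{(1)}|\in H^1$. So it satisfies \eqref{s1} by the trace theorem.

For $x\in\partial D$ let $m_t(x)$ be the supremum of $\delta|\nabla\xi^{(2)}|+\delta^2|\nabla^2\xi^{(2)}|$ on $\Gamma(x)\cap\{\delta\le Mt\}$. By interior estimates, nontangential convergence in a wider cone and dominated convergence, $\omega(t)=\|m_t\|_{L^2(\partial D)}$ is bounded and tends to $0$ as $t\downarrow0$. At the point $\Theta_t(x)$ our normalization of $h$ gives $(\xi^{(2),\eps})^*\le\cN\xi^{(2)}(x)$ and
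\begin{align*}
(\nabla^j\xi^{(2),\eps})^*&\le C(t+\eps)^{-j}m_{t+\eps}(x),&&j=1,2,\\
\big(\nabla^j(\xi^{(2)}-\xi^{(2),\eps})\big)^*&\le C\eps t^{-1-j}m_{2t}(x),&&j=0,1,\quad t\ge\eps .
\end{align*}
For $t<\eps$, the function $(\xi^{(2)}-\xi^{(2),\eps})\circ\Theta_t$ tends to zero in $L^2(\partial D)$ uniformly in $t$. Away from the boundary, interior estimates apply. Since
\[
\eps^{a-1}\int_0^{t_0}(t+\eps)^{-a}\omega(2t+\eps)\,dt\to0\qquad(a>1),
\]
the Cauchy--Schwarz inequality on $\partial D$ and integration in $t$ prove \eqref{s1}--\eqref{s3}.

In \eqref{s4}, the contribution of $\xi^{(1)}-\xi^{(1),\eps}$ is $o(\eps)$ by the Cauchy--Schwarz inequality and \eqref{cell}. Let $G=(\xi_i^{(2)}-\xi_i^{(2),\eps})\xi_j^\eps$. Since $\langle c\rangle=0$, the cells contained in $\Theta_\eps(D)$ contribute at most
\[
C\eps\int_{\Theta_\eps(D)}(\nabla G)^*\le O(\eps^2)\int_\eps^{t_0}t^{-2}\omega(2t)\,dt+O(\eps^2)+\eps\,o(\eps^{1/2})\,o(\eps^{-1/2})=o(\eps).
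\]
The rest of $D$ lies in $\{\delta<C\eps\}$ and contributes $o(\eps^{1/2})O(\eps^{1/2})$. Finally, in case (A) both parts of $\xi$ are gradients, so $|\partial_i\xi_j^\eps-\partial_j\xi_i^\eps|\le C\eps|\nabla\xi^{(2),\eps}|$.
\end{proof}

Let $\Pi_\nu$ denote averaging over the closure of $\nu^\perp$ in the torus $\R^d/\Z^d$. It is a contraction on continuous periodic functions. It keeps the Fourier modes $\kappa\in\R\nu$ and removes all others.

\begin{lemma}\label{equi}
If $\Phi\in L^1(\partial D;C(\R^d/\Z^d))$, then $\int_{\partial D}(\Phi-\Pi_{\nu(x)}\Phi)(x,x/\eps)\,dS\to0$.
\end{lemma}

\begin{proof}
By density we may take $\Phi=G(x)e^{2\pi i\kappa\cdot y}$. The integral is then over the set where the tangential gradient of $\kappa\cdot x$ is nonzero. By the coarea formula, the image under $x\mapsto\kappa\cdot x$ of the measure $G\,dS$ on that set is absolutely continuous. The Riemann--Lebesgue lemma applies.
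\end{proof}

\begin{lemma}\label{osc}
Let $c\in L^1(Y)$ be periodic. If $\langle c\rangle=0$, then
\begin{equation}\label{o1}
\int c_\eps\xi_i^\eps\xi_j^\eps=\eps\int_{\partial D}\Lambda_\nu c(x/\eps)\,\xi_i\xi_j\,dS+o(\eps).
\end{equation}
In case {\rm(A)}, for any value of $\langle c\rangle$,
\begin{equation}\label{o2}
\int c_\eps\xi_i^\eps\partial_k\xi_j^\eps=\frac{\langle c\rangle}2\int_{\partial D}(\nu_j\xi_i\xi_k+\nu_k\xi_i\xi_j-\nu_i\xi_j\xi_k)\,dS+o(1).
\end{equation}
In both cases,
\begin{equation}\label{o3}
\int\rho_\eps w^2=\eps\int_{\partial D}\Lambda_\nu\rho(x/\eps)\,w^2\,dS+o(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Let $\langle c\rangle=0$. Summing over cells, we have
\begin{equation}\label{o4}
\Big|\int c_\eps G\Big|\le C\|c\|_{L^1}\Big(\int_{\{\delta<C\eps\}}G^*+\eps\int(\nabla G)^*\Big)=o(1)
\quad\text{for }G=\xi_i^\eps\partial_k\xi_j^\eps,
\end{equation}
by \eqref{s1}--\eqref{s3}. So it suffices to prove \eqref{o2} for $c=1$. For a curl-free field,
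\[
2\xi_i\partial_k\xi_j=\partial_j(\xi_i\xi_k)+\partial_k(\xi_i\xi_j)-\partial_i(\xi_j\xi_k).
\]
For $\xi^\eps$ this holds up to $o(1)$ in $L^1(D)$, and the divergence theorem gives \eqref{o2}.

Now let $G=\xi_i^\eps\xi_j^\eps$, and solve $\Delta\psi=c$ on the torus with $\|\psi\|_{L^1}\le C\|c\|_{L^1}$. Then
\[
\int c_\eps G=\int c_\eps\eta_\eps G+\eps^2\int\psi_\eps\,\Delta\big((1-\eta_\eps)G\big)=\|c\|_{L^1}\,O(\eps)
\]
by \eqref{cell}--\eqref{s3}. The boundary term in \eqref{o1} obeys the same bound, so we may assume that $c$ is a trigonometric polynomial. In that case
\[
\int c_\eps G=\eps\int_{\partial D}\nu\cdot(\nabla\psi)_\eps\,G\,dS-\eps\int(\nabla\psi)_\eps\cdot\nabla G .
\]
The last term is $o(\eps)$ by \eqref{o4}. Since $G\to\xi_i\xi_j$ in $L^1(\partial D)$ and $\Pi_\nu(\nu\cdot\nabla\psi)=\Lambda_\nu c$, Lemma \ref{equi} gives \eqref{o1}.

In case (N), \eqref{o3} follows from \eqref{o1}, \eqref{s2} and \eqref{s4}. In case (A) the same argument applies to $w\in H^1(D)$ in place of $\xi$, with $\xi^{(2)}=0$.
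\end{proof}

The cancellation in \eqref{o2} is what removes the logarithm from the $L^2$ estimate below.

\subsection{The energy of the boundary layer}

By \cite[Theorem 1.1]{CMc}, the fields $\nabla\cdot\Psi$ with skew-symmetric $\Psi\in H_0^1(D)$ form a subspace of finite codimension in the $L^2$-orthogonal complement of $\nabla H^1(D)$. This subspace is therefore closed. Since also $\|\nabla^2\psi\|=\|\Delta\psi\|$ on $H^2_0$, the space $\cV=\cD H_0^\ell(D)$ is closed in both cases, and
\begin{equation}\label{pot}
\text{every }V\in\cV\text{ equals }\cD\psi\text{ for some }\psi\in H_0^\ell(D)\text{ with }\|\nabla^\ell\psi\|\le C\|V\| .
\end{equation}
The constant is invariant under dilations. Applied to large cubes, \eqref{pot} also holds in a half-space $H$ for $V\in\cD C_c^\infty(H)$.

We now replace $E_\Omega$ by an integral of local quantities. Fix $\zeta\in C_c^\infty(B(0,1))$ with $\int_{\R^d}\zeta^2=1$. For $0<\mu\le1/2$ and $L\ge1$, put $\zeta_z(y)=L^{-d/2}\zeta((y-z)/L)$, $\Omega_z=\Omega\cap B(z,L)$ and
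\[
e_\Omega(z;\Xi)=\min\Big\{\int_{\Omega_z}Q(y;\cD\phi)\,dy+\mu\|\phi\|^2_{H^\ell(\Omega_z)}:\ \phi-\zeta_z\Xi\in H_0^\ell(\Omega_z)\Big\}.
\]
This is a nonnegative quadratic form in $\Xi$. It vanishes unless $B(z,L)$ meets $\partial\Omega$, and it is unchanged if $\Xi$ is multiplied by a cutoff equal to $1$ near $\partial\Omega$.

\begin{lemma}\label{loc}
Let $\Omega$ be $D/\eps$ or a half-space, and let $\Xi\in H^\ell(\Omega)$ be real with bounded support. Then, with constants independent of $\Omega$,
\[
\Big|E_\Omega(\Xi)-\int_{\R^d}e_\Omega(z;\Xi)\,dz\Big|\le\Big(\frac C{|\log\mu|}+\frac{C_\mu}L\Big)\|\Xi\|^2_{H^\ell(\Omega)} .
\]
\end{lemma}

\begin{proof}
In this proof norms are over $\Omega$, $\delta$ is the distance to $\partial\Omega$, and $\|\Xi\|_{H^\ell}=1$. Let $E^\mu$ be defined like $E_\Omega(\Xi)$, with $\mu\|\phi\|^2_{H^\ell}$ added to the energy.

Take a near minimizer $\phi=\Xi+\psi$ for $E_\Omega(\Xi)$. By \eqref{pot} we may assume $\|\nabla^\ell\psi\|\le C$. Hardy's inequality then gives $\|\delta^{j-\ell}\nabla^j\psi\|\le C$ for $j\le\ell$. Let $N=\mu^{-1/(4\ell)}$. Using a regularized distance, choose $0\le\eta\le1$ with $\eta=1$ for $\delta\le c$, $\eta=0$ for $\delta\ge CN$, and $|\nabla^j\eta|\le C\delta^{-j}/\log N$ for $j=1,2$. Then $\eta\phi$ is admissible, and
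\[
\|\cD(\eta\phi)-\eta\cD\phi\|\le C/\log N,\qquad\|\eta\phi\|_{H^\ell}\le CN^\ell .
\]
Since $Q(\eta\cD\phi)\le Q(\cD\phi)$, we obtain $0\le E^\mu-E_\Omega(\Xi)\le C/|\log\mu|$.

The second step is a localization of IMS type. Write the penalized energy as $\|P\phi\|^2$, where $P\phi=(Q^{1/2}\cD\phi,(\mu^{1/2}\nabla^j\phi)_{j\le\ell})$. Pointwise,
\[
|P(\zeta_z\phi)-\zeta_zP\phi|\le C_\mu L^{-1-d/2}\,1_{B(z,L)}|P\phi|,\qquad\int_{\R^d}\zeta_z^2\,dz=1 .
\]
If $\phi$ is admissible for $E^\mu$, then $\zeta_z\phi$ is admissible for $e_\Omega(z;\Xi)$. Hence $\int e_\Omega\,dz\le(1+C_\mu/L)^2E^\mu$. Conversely, let $\phi_z=\zeta_z\Xi+\psi_z$ be near minimizers for $e_\Omega(z;\Xi)$. We can choose $\psi_z$ measurably from a countable family of test functions. Then $\int\zeta_z\phi_z\,dz$ is admissible for $E^\mu$, and the Cauchy--Schwarz inequality in $z$ gives $E^\mu\le(1+C_\mu/L)^2\int e_\Omega\,dz$. As $E^\mu\le C$, the lemma follows.
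\end{proof}

Let $Q_\eps=Q(x/\eps;\cdot)$, and define the part of the corrector that lies in the layer by
\[
\Xi_\eps(x)=\eps^\ell\eta_\eps(x)\,W_{\xi^\eps(x)}(x/\eps).
\]
By \eqref{cell}--\eqref{s2}, $\|\cD\Xi_\eps\|=O(\eps^{1/2})$.

\begin{theorem}\label{layer}
The limit \eqref{gamma} exists and satisfies $0\le\gamma\le C|\xi|^2$. For irrational $\nu$ it does not depend on $y_0$. Suppose that $U$ is regular and that $Z=Z_\eps\in L^2(D)$ satisfies
\begin{equation}\label{almost}
\dist(Z+\cD\Xi_\eps,\cV)=o(\eps^{1/2}),\qquad\Big|\int Q_\eps(Z,V)\Big|\le o(\eps^{1/2})\|V\|\quad\text{for all }V\in\cV .
\end{equation}
Then both $\int Q_\eps(Z,Z)$ and $-\int Q_\eps(Z,\cD\Xi_\eps)$ are equal to
\begin{equation}\label{energy}
\eps\int_{\partial D}\gamma(\nu,x/\eps;\xi)\,dS+o(\eps).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: continuity of the local problems.} Fix $\mu$ and $L$, and let $B=B(0,L)$. Suppose that $z_j\to z$ modulo $\Z^d$. Suppose also that, inside $B$, the sets $\Omega_j-z_j$ differ from a half-space $H-z$ only within distance $o(1)$ of its boundary. We claim that
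\[
e_{\Omega_j}(z_j;W_\xi)\to e_H(z;W_\xi).
\]
After translation to $B$, the data converge in $H^\ell(B)$. The coefficients, multiplied by the indicator functions of the domains, converge boundedly in measure. Each test function supported in $(H-z)\cap B$ is admissible for large $j$, which gives the upper bound. For the lower bound, the differences between the minimizers and the data are bounded in $H_0^\ell(B)$, because $\mu>0$. Their weak limits are supported in the intersection of $\overline B$ with the closed half-space, and so belong to $H_0^\ell((H-z)\cap B)$. Weak lower semicontinuity proves the claim.

\emph{Step 2: half-spaces.} By Step 1 the function
\[
G(\nu,y_0;\xi)=\int_\R e_{H(\nu,y_0)}(y_0+t\nu;W_\xi)\,dt
\]
is continuous, and it is periodic in $y_0$. On a ball of radius $L$, the function $\alpha((y-y_0)'/R)$ is constant up to $O(1/R)$ in $C^\ell$. Therefore
\[
R^{1-d}\int_{\R^d}e_{H(\nu,y_0)}(z;\alpha_RW_\xi)\,dz
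=R^{1-d}\int_{\nu^\perp}\alpha(z'/R)^2\,G(\nu,y_0+z';\xi)\,dz'+O(1/R).
\]
This converges to $\Pi_\nu G(\nu,y_0;\xi)$, as one checks on exponentials. We have $\|\alpha_RW_\xi\|^2_{H^\ell}\le CR^{d-1}|\xi|^2$. Lemma \ref{loc}, with $L\to\infty$ and then $\mu\to0$, now shows that the limit \eqref{gamma} exists and that
\begin{equation}\label{approx}
|\gamma-\Pi_\nu G|\le C\big(|\log\mu|^{-1}+C_\mu L^{-1}\big)|\xi|^2 .
\end{equation}
In particular $\gamma$ is Borel measurable. For irrational $\nu$, $\Pi_\nu G$ is independent of $y_0$, and hence so is $\gamma$.

\emph{Step 3: the domain $D$.} For a real field $\tilde\xi$ let $\Xi[\tilde\xi](y)=\eta_\eps(\eps y)W_{\tilde\xi(\eps y)}(y)$. We claim that, for fixed smooth $\tilde\xi$,
\begin{equation}\label{blow}
\eps^{d-1}E_{D/\eps}(\Xi[\tilde\xi])-\int_{\partial D}\gamma(\nu,x/\eps;\tilde\xi)\,dS\to0 .
\end{equation}
In the integral of $e_{D/\eps}$ substitute $z=x/\eps+th(x)$, where $x\in\partial D$ and $|t|\le CL$. Then $dz=\eps^{1-d}(|h\cdot\nu|+O(\eps))\,dS\,dt$. At almost every $x$ the boundary has a tangent plane. At such a point, Step 1 and the compactness of the torus give
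\[
e_{D/\eps}(z;\Xi[\tilde\xi])-e_{H(\nu,x/\eps)}(z;W_{\tilde\xi(x)})\to0 .
\]
By dominated convergence, $\eps^{d-1}\int e_{D/\eps}\,dz-\int_{\partial D}\Phi(x,x/\eps)\,dS\to0$, where
\[
\Phi(x,y_0)=|h\cdot\nu|\int_\R e_{H(\nu,y_0)}(y_0+th;W_{\tilde\xi(x)})\,dt .
\]
Tangential shifts of $y_0$ change neither the half-space nor the average $\Pi_\nu$. Hence $\Pi_\nu\Phi=\Pi_\nu G$. Lemmas \ref{equi} and \ref{loc}, with \eqref{approx}, give \eqref{blow}.

Now let $U$ be real. For smooth $\psi$, the bound $\psi^*\le|\psi|+C\eps(\nabla\psi)^*$ and integration along $h$ yield
\[
\eps^{-1}\int_{\{\delta<C\eps\}}(\psi^*)^2\le C\|\psi\|^2_{L^2(\partial D)}+C\eps\|(\nabla\psi)^*\|^2 .
\]
We apply this to $\psi=\xi^\eps-\tilde\xi$ and use \eqref{cell} and \eqref{s2}, obtaining
\[
\limsup_{\eps\to0}\ \eps^{d-1}\|\Xi[\xi^\eps-\tilde\xi]\|^2_{H^\ell(D/\eps)}\le C\|\xi-\tilde\xi\|^2_{L^2(\partial D)} .
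\]
Since $E_\Omega^{1/2}$ is a seminorm bounded by $C\|\cdot\|_{H^\ell}$, we may let $\tilde\xi\to\xi$ in $L^2(\partial D)$. Thus
\[
\min_{V\in\cV}\int Q_\eps(\cD\Xi_\eps+V)=\eps^dE_{D/\eps}(\Xi[\xi^\eps])
\]
has the expansion \eqref{energy}.

\emph{Step 4.} Let $Z^\circ$ be the $Q_\eps$-orthogonal projection of $\cD\Xi_\eps$ onto the complement of $\cV$. The minimum above equals $\int Q_\eps(Z^\circ,Z^\circ)=\int Q_\eps(Z^\circ,\cD\Xi_\eps)$. As $Z^\circ$ is linear in $U$, the expansion of these integrals extends to complex $U$ by polarization. The conditions \eqref{almost} say that both orthogonal components of $Z+Z^\circ$ are $o(\eps^{1/2})$. This completes the proof.
\end{proof}

\subsection{The case of $A_\eps\neq I$}

\begin{theorem}\label{thA}
Assume {\rm(A)}. For $\lambda\in K$ and small $\eps$,
\[
\|R_\eps(\lambda)-R_0(\lambda)\|_{L^2\to L^2}\le C\eps .
\]
Let $U$ be in the domain of $\cL_0$, $F=B_0(\cL_0-\lambda)U$ and $U_\eps=R_\eps(\lambda)F$. Then
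\begin{equation}\label{exp}
[F,U_\eps-U]=\eps\,\fb_\eps^\lambda(U)+o(\eps),
\end{equation}
and $\|w_\eps-w-\eps\chi_j(\cdot/\eps)\xi_j^\eps\|_{H^1}+\|v_\eps-v\|_{H^1}\le C\eps^{1/2}\|F\|$.
\end{theorem}

\begin{proof}
\emph{Step 1: the error equation.} Cell functions are evaluated at $x/\eps$. Put
\[
\theta=\eps\chi_j\xi_j^\eps,\qquad\tau=\nabla\cdot(\eps\Psi_j\xi_j^\eps)=J_j\xi_j^\eps+\eps\Psi_j\nabla\xi_j^\eps,
\]
and let $\theta^b=\eta_\eps\theta$ and $\tau^b=\nabla\cdot(\eps\eta_\eps\Psi_j\xi_j^\eps)$. Then $\cD\Xi_\eps=(\nabla\theta^b,\tau^b)$. The field $\tau$ is divergence free, and $\tau-\tau^b$ is orthogonal to $\nabla H^1(D)$. We have
\begin{equation}\label{r}
(A_\eps-A_h)\nabla w+A_\eps\nabla\theta=\tau+r,\qquad
r=(A_\eps-A_h)(\xi-\xi^\eps)+\eps(\chi_jA_\eps-\Psi_j)\nabla\xi_j^\eps .
\end{equation}
Lemma \ref{smooth} and \eqref{cell} give $\|r\|=o(\eps^{1/2})$ and $\|\theta\|=O(\eps)$. Since $\rho=\Delta\beta$ with $\nabla\beta$ bounded and continuous, integration by parts gives
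\begin{equation}\label{rho}
\Big|\int\rho_\eps w\varphi\Big|\le C\eps\|w\|_{H^1}\|\varphi\|_{H^1}.
\end{equation}
Let $e_1=w_\eps-w-\theta$ and $e_2=v_\eps-v$. Subtracting the two versions of \eqref{var}, we find for all $\Phi\in X$
\begin{equation}\label{err}
\int(A_\eps\nabla e_1+\tau+r)\cdot\nabla\varphi_1-\nabla e_2\cdot\nabla\varphi_2
=\lambda\int(n_\eps e_1+\rho_\eps w+n_\eps\theta)\varphi_1-e_2\varphi_2 .
\end{equation}
Here $\tau$ may be replaced by $\tau^b$. So $(e_1+\theta^b,e_2)\in X$ solves \eqref{var} with data of size $O(\eps^{1/2})$ in $X'$. Lemma \ref{stab} gives $\|e_1\|_{H^1}+\|e_2\|_{H^1}=O(\eps^{1/2})$, which is the last assertion.

Divide \eqref{err} by $\eps^{1/2}$ and pass to a weakly convergent subsequence, allowing $\lambda$ to vary in $K$. The families $\eps^{-1/2}\tau^b$ and $\eps^{-1/2}\theta^b$ tend weakly to zero in $L^2$ and $H^1$ respectively, because their supports shrink. Testing with $(\varphi,0)$ shows that $\eps^{-1/2}\nabla\cdot A_\eps\nabla e_1$ is precompact in $H^{-1}$. By the convergence of fluxes, the limit of $\eps^{-1/2}(e_1,e_2)$ is an element of $X$ that solves the homogenized problem with zero data. It therefore vanishes, and
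\begin{equation}\label{weak}
\|e_1\|+\|e_2\|=o(\eps^{1/2}),\qquad\eps^{-1/2}A_\eps\nabla e_1\wto0,\qquad\eps^{-1/2}\nabla e_2\wto0 .
\end{equation}

\emph{Step 2: the error is a boundary layer.} Let $Z=(p,\sigma)=(\nabla e_1-\nabla e_2,A_\eps\nabla e_1-\nabla e_2)$. We check \eqref{almost}. First, $p+\nabla\theta^b\in\nabla H_0^1$. Testing \eqref{err} with $(\varphi,\varphi)$ gives
\begin{equation}\label{sig}
\Big|\int(\sigma+\tau^b)\cdot\nabla\varphi\Big|=\Big|\int(\sigma+\tau)\cdot\nabla\varphi\Big|\le o(\eps^{1/2})\|\varphi\|_{H^1}\qquad(\varphi\in H^1(D)).
\end{equation}
So the projection of $\sigma+\tau^b$ onto gradients is $o(\eps^{1/2})$. Gradients and the fields $\nabla\cdot\Psi$ with $\Psi\in H_0^1$ span a closed subspace of finite codimension. The projection of $\sigma+\tau^b$ onto its complement is $o(\eps^{1/2})$ by weak convergence. This proves the first condition in \eqref{almost}.

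For $V=(\nabla\varphi,\nabla\cdot\Psi)\in\cV$, identity \eqref{polar} gives
\[
\int Q_\eps(Z,V)=-s\lambda\int e_2\varphi+\tfrac{1-s}2\int\sigma\cdot\nabla\varphi .
\]
Since $\int\tau\cdot\nabla\varphi=0$ for $\varphi\in H^1_0$, the second condition follows from \eqref{weak} and \eqref{sig}.

Pointwise, $(A_\eps-I)\nabla e_1\cdot\nabla e_2=s\,(Q_\eps(Z)-\sigma\cdot p)$. Taking $\varphi=e_1-e_2$ in \eqref{sig} and using $p+\nabla\theta\in\nabla H_0^1$, we get $\int\sigma\cdot p=\int\tau\cdot\nabla\theta+o(\eps)$. Theorem \ref{layer} now yields
\begin{equation}\label{ee}
\int(A_\eps-I)\nabla e_1\cdot\nabla e_2=s\eps\int_{\partial D}\gamma(\nu,x/\eps;\xi)\,dS-s\int\tau\cdot\nabla\theta+o(\eps).
\end{equation}

\emph{Step 3: the quadratic form.} By \eqref{var} and its symmetry,
\[
[F,U_\eps-U]=\int(A_h-A_\eps)\nabla w\cdot\nabla w_\eps+\lambda\rho_\eps ww_\eps .
\]
Insert $w_\eps=w+\theta+e_1$. By \eqref{r} and \eqref{rho}, the terms containing $e_1$ add up to $\int(A_\eps\nabla\theta-\tau)\cdot\nabla e_1+o(\eps)$. To evaluate this, test \eqref{err} with $(e_2-\theta,e_1)\in X$ and use $\int\tau\cdot\nabla(e_2-\theta)=\int\tau\cdot\nabla e_1$. The result is
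\[
\int(A_\eps\nabla\theta-\tau)\cdot\nabla e_1=\int(A_\eps-I)\nabla e_1\cdot\nabla e_2-\int r\cdot\nabla\theta+\lambda\int\rho_\eps w\theta+o(\eps).
\]
Together with \eqref{ee}, this gives
\begin{equation}\label{sum}
[F,U_\eps-U]=s\eps\int_{\partial D}\gamma\,dS+I_1-sI_2+\lambda\int\rho_\eps w^2+2\lambda\int\rho_\eps w\theta+o(\eps),
\end{equation}
where
\[
I_1=\int(A_h-A_\eps)\xi\cdot(\xi+\nabla\theta)-r\cdot\nabla\theta,\qquad I_2=\int\tau\cdot\nabla\theta .
\]

\emph{Step 4: the explicit terms.} We expand $I_1$ and $I_2$ using $\nabla\theta=\xi_i^\eps\nabla\chi_i+\eps\chi_j\nabla\xi_j^\eps$. Any product of two of the quantities $\xi-\xi^\eps$, $\eps\chi_j\nabla\xi_j^\eps$ and $\eps\Psi_j\nabla\xi_j^\eps$ has integral $o(\eps)$. Since $(A-A_h)(a+\nabla\chi_a)=J_a-A_h\nabla\chi_a$ for every vector $a$, we obtain
\begin{align*}
I_1&=\int\xi_i^\eps(A_h\nabla\chi_i-J_i)\cdot\big(\xi^\eps+2(\xi-\xi^\eps)\big)
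-\eps\int\xi_i^\eps(\chi_jJ_i+\Psi_j\nabla\chi_i)\cdot\nabla\xi_j^\eps+o(\eps),\\
I_2&=\int\xi_i^\eps\xi_j^\eps\,J_j\cdot\nabla\chi_i+\eps\int\xi_i^\eps(\chi_jJ_i-\Psi_j\nabla\chi_i)\cdot\nabla\xi_j^\eps+o(\eps).
\end{align*}
The periodic coefficients in the first integral of each line have mean zero. By \eqref{s4} and \eqref{o1}, these integrals contribute $\eps\int_{\partial D}\Lambda_\nu c_\xi(x/\eps)\,dS+o(\eps)$ to $I_1-sI_2$. Next, $\langle\Psi_j\nabla\chi_i\rangle=-\langle\chi_iJ_j\rangle$. By \eqref{o2}, the second terms of $I_1$ and $I_2$ are, up to $o(\eps)$,
\[
\eps\int_{\partial D}\langle\chi_\xi J_\nu\cdot\xi-\chi_\nu J_\xi\cdot\xi\rangle\,dS
\qquad\text{and}\qquad\eps\int_{\partial D}\langle\chi_\xi J_\xi\cdot\nu\rangle\,dS .
\]
Finally, $\rho\chi_j$ is bounded and $w\xi_j^\eps\to w\partial_jw$ in $L^1(D)$. Hence
\[
2\int\rho_\eps w\theta=2\eps\langle n\chi_j\rangle\int w\,\partial_jw+o(\eps)=\eps\int_{\partial D}\langle n\chi_\nu\rangle w^2\,dS+o(\eps).
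\]
With \eqref{o3}, formula \eqref{sum} becomes \eqref{exp}.

By our convention on remainders and Lemma \ref{reg}, $|[F,(R_\eps-R_0)F]|\le C\eps\|F\|^2$ for all $F\in L^2(D)^2$. The associated bilinear form is symmetric, so polarization gives the bound in operator norm.
\end{proof}

\subsection{The case of $A_\eps\equiv I$}

An estimate of order $\eps^{1/2}$ for the principal part of \eqref{fourth} was proved in \cite{CM} for homogenized solutions in $H^4(D)$. Here we need only regularity in the sense of $\tn{\cdot}$.

\begin{theorem}\label{thN}
Assume {\rm(N)}. Let $U$ be regular, $\lambda\in K$, $F=B_0(\cL_0-\lambda)U$ and $U_\eps=R_\eps(\lambda)F$. Then $\|U_\eps-U\|\le C\eps^{1/2}\tn U$, the expansion \eqref{exp} holds, and
\begin{equation}\label{half}
\int|n_\eps-1|(w_\eps-w)^2=\eps\int_{\partial D}\gamma(\nu,x/\eps;w)\,dS+o(\eps).
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta=\eps^2\beta_\eps\xi^\eps$, $\theta^b=\eta_\eps\theta=\Xi_\eps$ and $\theta^i=\theta-\theta^b\in H_0^2(D)$. By \eqref{s1} and \eqref{s2}, $\|\theta^i\|=O(\eps^2)$ and $\Delta\theta=\rho_\eps w+r$ with $\|r\|=o(\eps^{1/2})$.

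The error $(e_1,e_2)=U_\eps-U$ equals $R_\eps(\lambda)(\lambda\rho_\eps w,0)$. Hence
\[
(e_1+\lambda\theta^i,e_2)=R_\eps(\lambda)(\tilde f,0),\qquad\tilde f=\lambda(\Delta\theta^b-r)-\lambda^2n_\eps\theta^i .
\]
The family $\eps^{-1/2}\tilde f$ is bounded in $L^2$ and tends weakly to zero. Put $\tilde u=e_1+\lambda\theta^i-e_2\in H_0^2(D)$. Lemma \ref{stab} and compact embedding give
\[
\|e_1\|+\|e_2\|=O(\eps^{1/2}),\qquad\|\tilde u\|+\|e_2\|_{H^{-2}}=o(\eps^{1/2}).
\]
Let $Z=(n_\eps-1)e_1$. By \eqref{uw}, $Z+\Delta\theta^b=-\lambda^{-1}\Delta\tilde u+o(\eps^{1/2})$ in $L^2$. For $\varphi\in H_0^2(D)$,
\[
\int Q_\eps(Z,\Delta\varphi)=s\int e_1\Delta\varphi=-s\lambda\int e_2\varphi+s\int(\tilde u-\lambda\theta^i)\Delta\varphi=o(\eps^{1/2})\|\Delta\varphi\| .
\]
So \eqref{almost} holds. Theorem \ref{layer} gives \eqref{half} and $\int e_1\Delta\theta^b=-s\eps\int_{\partial D}\gamma\,dS+o(\eps)$.

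Since $\Delta e_1$ is bounded in $L^2$, we have $\int e_1\Delta\theta^i=O(\eps^2)$. By the symmetry of $R_\eps(\lambda)$,
\[
[F,U_\eps-U]=\lambda\int\rho_\eps ww_\eps=\lambda\int\rho_\eps w^2+\lambda\int e_1\Delta\theta^b+o(\eps).
\]
Now \eqref{o3} proves \eqref{exp}.
\end{proof}

\section{Convergence of the Transmission Eigenvalues}

By Lemma \ref{stab}, the sets $\Sigma_\eps$ can accumulate only on $\Sigma_0$. Fix $\lambda_0\in\Sigma_0$, with $\lambda_0\ne0$ in case (N). Let $\mathcal C$ be a circle about $\lambda_0$ whose closed disc contains no other point of $\Sigma_0$. For small $\eps\ge0$ the Riesz projection
\[
P_\eps=-\frac1{2\pi i}\oint_{\mathcal C}R_\eps(\lambda)B_\eps\,d\lambda
\]
is defined, and it is symmetric for $[\cdot,\cdot]_\eps$. Let $\cG$ be the range of $P_0$, $m=\dim\cG$ and $T=\cL_0|_{\cG}$. The symmetry of $P_0$ shows that $[\cdot,\cdot]_0$ is nondegenerate on $\cG$.

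The elements of $\cG$ are regular by Lemma \ref{reg}, and $\fb_\eps^\lambda$ is affine in $\lambda$. Hence there are operators $G_\eps^0,G_\eps^1$ on $\cG$, symmetric for $[\cdot,\cdot]_0$ and bounded uniformly in $\eps$, such that
\[
\fb_\eps^\lambda(U)=[(G_\eps^0+\lambda G_\eps^1)U,U]_0 .
\]
We put $G_\eps=G_\eps^0+G_\eps^1T$. If $D$ is nonresonant, $G_\eps$ does not depend on $\eps$.

\begin{theorem}\label{main}
Let $D$ be a bounded Lipschitz domain and assume {\rm(A)} or {\rm(N)}. For small $\eps$ there are exactly $m$ transmission eigenvalues $\lambda_\eps^1,\dots,\lambda_\eps^m$ inside $\mathcal C$, counted with algebraic multiplicity. They are the eigenvalues of an operator on $\cG$ of the form
\[
T_\eps=T-\eps G_\eps+o(\eps).
\]
In particular:
\begin{enumerate}
\item Their mean is $\lambda_0-\frac\eps m\operatorname{tr}G_\eps+o(\eps)$.
\item If $m_0$ is the size of the largest Jordan block of $T$, then $|\lambda_\eps^j-\lambda_0|\le C\eps^{1/m_0}$.
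\item If $\lambda_0$ is semisimple, then $\lambda_\eps^j=\lambda_0-\eps g_\eps^j+o(\eps)$, where $g_\eps^j$ are the suitably ordered eigenvalues of $G_\eps$. For $m=1$ this is \eqref{simple}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The rank of $P_\eps$ is at most $m$.} Otherwise, along a sequence $\eps\to0$, there are $U_\eps=P_\eps U_\eps$ with $\|U_\eps\|=1$ that are orthogonal to $\cG$ in $L^2$. We may assume $U_\eps\wto U$. The contour formula and Lemma \ref{stab} show that $\cL_\eps U_\eps$ is bounded in $L^2$, and that $U_\eps$ is bounded in the norms of that lemma. So $w_\eps$ converges in $L^2_{loc}$ and $B_\eps U_\eps\wto B_0U$. Lemma \ref{stab} then gives $U=P_0U$, and therefore $U=0$. In case (A) the convergence is strong in $L^2$, a contradiction.

In case (N) let $\tilde U_\eps=-\frac1{2\pi i}\oint\lambda^{-1}R_\eps(\lambda)B_\eps U_\eps\,d\lambda$, so that $\cL_\eps\tilde U_\eps=U_\eps$. Both $u_\eps$ and $\tilde u_\eps$ tend to zero weakly in $H_0^2$, hence strongly in $L^2$. Multiplying $-\Delta\tilde u_\eps=n_\eps u_\eps+(n_\eps-1)v_\eps$ by $\bar v_\eps$ gives
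\[
\int(n_\eps-1)|v_\eps|^2=-\int\tilde u_\eps\Delta\bar v_\eps-\int n_\eps u_\eps\bar v_\eps\to0 .
\]
Thus $\|U_\eps\|\to0$, again a contradiction.

\emph{Reduction to $\cG$.} We use two moments of the resolvent, as in the contour method of \cite{Beyn}. Identify an operator $M$ on $\cG$ with the form $[MU,U']_0$. For $U\in\cG$ we have $R_0(\lambda)B_0U=(T-\lambda)^{-1}U\in\cG$. Apply \eqref{exp} with $K=\mathcal C$ and polarize in a basis of $\cG$. Uniformly on $\mathcal C$, the form $[R_\eps(\lambda)B_0U,B_0U']$ then corresponds to
\[
(T-\lambda)^{-1}+\eps(T-\lambda)^{-1}(G_\eps^0+\lambda G_\eps^1)(T-\lambda)^{-1}+o(\eps)
=(\tilde T_\eps-\lambda)^{-1}(I+\eps G_\eps^1)^{-1}+o(\eps),
\]
where $\tilde T_\eps=(I+\eps G_\eps^1)^{-1}(T-\eps G_\eps^0)=T-\eps G_\eps+O(\eps^2)$.

Let $S_\eps=P_\eps B_\eps^{-1}B_0|_\cG$. For $j=0,1$, the symmetry of $P_\eps$ gives
\[
[\cL_\eps^jS_\eps U,S_\eps U']_\eps=-\frac1{2\pi i}\oint_{\mathcal C}\lambda^j[R_\eps(\lambda)B_0U,B_0U']\,d\lambda .
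\]
This form therefore corresponds to $M_j=\tilde T_\eps^{\,j}(I+\eps G_\eps^1)^{-1}+o(\eps)$. Since $M_0$ is invertible, $S_\eps$ is injective, and so it is a bijection onto the range of $P_\eps$. Moreover $M_1=M_0S_\eps^{-1}\cL_\eps S_\eps$. Hence the restriction of $\cL_\eps$ to that range is similar to
\[
T_\eps:=M_1M_0^{-1}=T-\eps G_\eps+o(\eps).
\]

The first consequence follows by taking traces. The second follows from the bound $\|(T-\lambda)^{-1}\|\le C|\lambda-\lambda_0|^{-m_0}$ inside $\mathcal C$. For the third, $T=\lambda_0I$, and the spectrum is uniformly continuous on bounded sets of matrices.
\end{proof}

\section{Optimality and Examples}

\subsection{The Order of Convergence}

For irrational $\nu$ we write $\gamma(\nu;\xi)$. We first bound this energy from below.

\begin{lemma}\label{pos}
Let $\nu$ be irrational and $\kappa'=\kappa-(\kappa\cdot\nu)\nu$. In case {\rm(N)},
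\[
\frac{\gamma_*(\nu)}{\sup|n-1|}\le\gamma(\nu;1)\le\frac{\gamma_*(\nu)}{\inf|n-1|},\qquad
\gamma_*(\nu)=\sum_{\kappa\ne0}\frac{|\kappa'|}{\pi|\kappa|^2}\,|\hat n(\kappa)|^2 .
\]
In case {\rm(A)}, for $\xi\in\R^d$,
\[
\gamma(\nu;\xi)\ge c\sum_{\kappa\ne0}\Big(|\kappa'|\,|\hat\chi_\xi(\kappa)|^2+\frac{|\nu\cdot\hat J_\xi(\kappa)|^2}{1+|\kappa'|}\Big).
\]
\end{lemma}

\begin{proof}
Keep $Q$ fixed and regard all these expressions as functions of the periodic datum $W$, through $\rho=\Delta\beta$ and $J=\nabla\cdot\Psi$. The construction of $\gamma$ applies to any periodic $W\in H^\ell(Y)$, and the square roots of the expressions are continuous seminorms on that space. So we may assume that $W$ is a trigonometric polynomial.

Let $\mathcal F$ be the unitary Fourier transform on the boundary of the half-space $H$, with dual variable $q$. Over functions with given traces $g_0=\phi$ and, for the first formula, $g_1=\partial_\nu\phi$, we have
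\[
\inf\|\Delta\phi\|^2_{L^2(H)}=\int2|q|\,\big|\mathcal Fg_1-|q|\mathcal Fg_0\big|^2dq,\qquad
\inf\|\nabla\phi\|^2_{L^2(H)}=\int|q|\,|\mathcal Fg_0|^2dq .
\]
The first formula is obtained by projecting $\Delta\phi$ onto the harmonic functions. A divergence-free field $\sigma$ with normal trace $g_2$ satisfies $\|\sigma\|^2_{L^2(H)}\ge c\int(1+|q|)^{-1}|\mathcal Fg_2|^2dq$.

For the datum $\alpha_RW$, the transforms of the traces concentrate as $R\to\infty$ at the finitely many points $q=2\pi\kappa'$. These points are distinct because $\nu$ is irrational. Terms in which $\alpha_R$ is differentiated are negligible. The lemma follows from the bounds on $Q$ and from $\hat\beta(\kappa)=-\hat n(\kappa)/(4\pi^2|\kappa|^2)$.
\end{proof}

\begin{theorem}\label{sharp}
Let $D$ be nonresonant and let $\lambda_0\in\Sigma_0$ be real and nonzero. Assume one of the following.
\begin{enumerate}
\item Case {\rm(N)} holds, $n$ is not constant, and $\lambda_0$ and $n_h\lambda_0$ are not both Dirichlet eigenvalues of $-\Delta$ in $D$.
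\item Case {\rm(A)} holds, and $\lambda_0$ is not a Neumann eigenvalue of $-\Delta$ in $D$. Either $\nabla\cdot A=0$, or $A$ and $n$ are even. For almost every $x\in\partial D$, no $\xi\in\R^d\setminus\{0\}$ has both $\nabla\cdot A\xi=0$ and $\nu(x)\cdot A\xi$ constant.
\end{enumerate}
Then $\dist(\lambda_0,\Sigma_\eps)\ge c\eps$ for some $c>0$ and all small $\eps$.
\end{theorem}

\begin{proof}
In the second situation, either $\chi_j=0$, or $\chi_j$ is odd and $J_j$ is even. So $b=0$ and $\langle n\chi_\nu\rangle=0$. In both situations $\fb^{\lambda_0}_\eps(U)$ is therefore a fixed nonzero real multiple of $\int_{\partial D}\gamma(\nu;\xi)\,dS$. By Lemma \ref{pos}, $\gamma(\nu(x);\cdot)$ is positive definite for almost every $x$.

Let $U\ne0$ be a real eigenfunction. Neither $w$ nor $v$ vanishes identically, since otherwise the other would solve a constant coefficient equation with zero Cauchy data. Suppose that the trace of $\xi$ is zero. In case (N), uniqueness in the $L^2$ Dirichlet problem, applied to the harmonic part of $w$, gives $w\in H_0^1(D)$ and hence $v\in H_0^1(D)$. In case (A), Green's formula on $\Theta_t(D)$ with $t\downarrow0$ gives $\partial_\nu v=\nu\cdot A_h\nabla w=0$. Both conclusions contradict the hypotheses. Thus $\fb^{\lambda_0}_\eps$ is definite on the real eigenfunctions, and so nondegenerate on $\cG_0=\ker(T-\lambda_0)$.

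The operator $(I+\eps G_\eps^1)(T_\eps-\lambda_0)$ corresponds to the form
\[
[(T-\lambda_0)\,\cdot\,,\cdot\,]_0-\eps\,\fb_\eps^{\lambda_0}+o(\eps).
\]
The first term is symmetric with null space $\cG_0$, so it is nondegenerate on any complement of $\cG_0$. The Schur complement on $\cG_0$ is $-\eps\fb_\eps^{\lambda_0}|_{\cG_0}+o(\eps)$. Hence $\|(T_\eps-\lambda_0)^{-1}\|\le C/\eps$, and Theorem \ref{main} gives the result.
\end{proof}

As an example in case (A), let $D$ be the unit disc and $A=(4+\cos2\pi y_1+\cos2\pi y_2)I$. By symmetry $A_h=a_hI$, and we take $n\equiv a_h$. The map $U\mapsto(w-v,a_hw-v)$ turns $\cL_0$ into the direct sum of the Dirichlet and Neumann Laplacians. The first Dirichlet eigenvalue of the disc is simple and is not a Neumann eigenvalue. So the corresponding transmission eigenvalue converges at exactly the rate $\eps$. Formula \eqref{exp}, applied to its eigenfunction, shows that the $L^2$ rate in Theorem \ref{thA} is also optimal. In case (N), formula \eqref{half} with $U=(1,1)$ shows that the rate $\eps^{1/2}$ in Theorem \ref{thN} is optimal whenever $D$ is nonresonant and $n$ is not constant.

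The first two numerical examples in \cite[Section 4.1]{CHH} are posed in the disc of radius $2$. No boundary correction was expected there, and the fitted orders were about $2.15$ and $1.44$. In the first example $A=I$, $n$ is not constant, and $2k_0\approx4.164$ is not a zero of a Bessel function of integer order. In the second, $A=\frac13\operatorname{diag}(1+\sin^22\pi y_2,\,1+\cos^22\pi y_1)$ is divergence free, and $\nu\cdot A\xi$ is constant only if $\nu_1\xi_1=\nu_2\xi_2=0$. Here $2k_0\approx2.116$ is not a zero of the derivative of such a Bessel function. Theorem \ref{sharp} applies to both examples, so their asymptotic order cannot exceed one.

\subsection{The Sign of the Correction}

When $n_h$ is estimated from a measured eigenvalue, it is useful to know on which side of its limit that eigenvalue lies. For star-shaped isotropic scatterers the side does not depend on the microstructure.

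\begin{theorem}
In the first situation of Theorem \ref{sharp}, suppose also that $\lambda_0=k_0^2$ with $k_0>0$, and that $x\cdot\nu\ge c>0$ on $\partial D$. Then $\lambda_0$ is semisimple, the $\lambda_\eps^j$ are real for small $\eps$, and
\[
\sqrt{\lambda_\eps^j}=k_0(1+\eps\mu_j)+o(\eps),\qquad\mu_j>0 .
\]
The numbers $\mu_j$ are the min-max values, on the real eigenspace, of
\[
\frac{\int_{\partial D}\gamma(\nu;1)\,w^2\,dS}{|n_h-1|\int_{\partial D}(x\cdot\nu)\,w^2\,dS}.
\]
\end{theorem}

\begin{proof}
We first prove, for real eigenfunctions, the Rellich type identity
\begin{equation}\label{rellich}
2[U,U]_0=(n_h-1)\int_{\partial D}(x\cdot\nu)w^2\,dS .
\end{equation}
For $t\le1$ close to $1$, let $w_t(x)=w(tx)$ and $v_t(x)=v(tx)$. Test $(\Delta+\lambda_0)u=-\lambda_0(n_h-1)w$ with $v_t$, and $(\Delta+\lambda_0n_h)u=-\lambda_0(n_h-1)v$ with $w_t$. Adding the results gives
\[
(n_h-1)\int(wv_t+vw_t)=-(1-t^2)\int u\,(v_t+n_hw_t).
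\]
For $t=1$ this shows that $\int wv=0$. Consequently $\int u(v+n_hw)=[U,U]_0$, and
\[
\int w_tv_t=-t^{-d}\int_{D\setminus tD}wv=-(1-t)\int_{\partial D}(x\cdot\nu)w^2\,dS+o(1-t).
\]
The proof of Lemma \ref{smooth}, with $h$ a multiple of $-x$, gives $\|w-w_t\|^2=o(1-t)$. The same holds for $v=w-u$. Expanding $\int(w-w_t)(v-v_t)=o(1-t)$ proves \eqref{rellich}.

The trace of $w$ is nonzero by the proof of Theorem \ref{sharp}. So $s[\cdot,\cdot]_0$ is positive definite on the real eigenspace. A Jordan chain would produce a real eigenfunction $U=(T-\lambda_0)U'$, for which $[U,U]_0=0$. Hence $\lambda_0$ is semisimple. In the proof of Theorem \ref{main}, the forms $sM_0$ and $sM_1$ are now real and symmetric, and the first is positive definite. Therefore the $\lambda_\eps^j$ are real. The expansion follows from Theorem \ref{main}, \eqref{bN} and \eqref{rellich}.
\end{proof}

\subsection{Media with Voids}

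Finally, it is not enough to impose (A) or (N) on the homogenized medium, even if the contrast is nonnegative. Let $\omega$ be the union of the balls of radius $1/4$ centered at the points of $\Z^d$. Consider
\[
A=I,\quad n=1+1_\omega,\qquad\text{or}\qquad A=(1+1_\omega)I,\quad n=1 .
\]
The homogenized media satisfy (N) and (A) respectively, and they have infinitely many real transmission eigenvalues \cite{CGH}.

\begin{theorem}
For these two media there is $c>0$ such that, for small $\eps$, no transmission eigenvalue satisfies $0<|\lambda|<c\eps^{-2}$.
\end{theorem}

\begin{proof}
Let $(w,v)$ solve \eqref{itp} with zero data for such a $\lambda$. The extension of $u$ by zero solves the Helmholtz equation in the connected set $\R^d\setminus\eps\overline\omega$ and has bounded support. So it vanishes on that set. On any ball of $\eps\omega$ compactly contained in $D$, the pair $(w,v)$ therefore solves the transmission problem of that homogeneous ball. By scaling and Lemma \ref{known}, $v=0$ on the ball if $c$ is small. By analyticity $v=0$ in $D$.

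Now $w=u\in H_0^1(D)$ is supported in $\eps\overline\omega$, so $\|w\|\le C\eps\|\nabla w\|$. The equation gives $\|\nabla w\|^2\le2|\lambda|\,\|w\|^2$. For small $c$ it follows that $w=0$.
\end{proof}

\end{document}
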